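# Planting a cycle: a short proof of the MorphisHash theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hermann (ESA 2025) showed that a retrieval structure with $n-\frac19\ln n$ bits can orient a random $n$-edge pseudoforest with probability $\Omega(1)$. Hence the perfect hash function MorphisHash saves logarithmically many bits over ShockHash. We give a self-contained one-page proof of a stronger statement: with $n-k$ bits, the failure probability is at most $2^k n^{-1/8}$. The proof rests on one observation: writing a cycle into a mapping creates no other cycle. We also show that the best constant in place of $\frac19$ is $\frac14$, and we treat the bipartite model.

## 1. The theorem

Let $S$ be a set of $n$ keys, and let $h=(h_0,h_1)$ be a pair of independent uniformly random functions $S\to[n]$. The multigraph $G_h$ has vertex set $[n]$ and an edge $\{h_0(j),h_1(j)\}$ for each key $j$. Let $c$ be its number of components. It is a *pseudoforest* if every component has exactly one cycle, where loops and pairs of parallel edges count as cycles. We write $\mathbb P^*$ and $\mathbb E^*$ for probability and expectation **conditioned on $G_h$ being a pseudoforest**.

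Call $y\in\mathbb F_2^S$ *valid* if $j\mapsto h_{y_j}(j)$ is a bijection $S\to[n]$, that is, a minimal perfect hash function. A pseudoforest has exactly $2^c$ valid vectors. Indeed, peeling leaves forces the direction of every edge outside the cycles, and each cycle can then be directed in two ways. For a loop $j$, these are the two values of $y_j$.

Let $A$ be the incidence matrix of $G_h$ over $\mathbb F_2$, whose column $j$ is $e_{h_0(j)}+e_{h_1(j)}$. Put $d=\mathbf 1+\sum_j e_{h_0(j)}$. Then
$$Ay+d=\mathbf 1+\sum_j e_{h_{y_j}(j)}.$$
So $Ay=d$ says that every vertex receives an odd number of keys. As there are $n$ keys and $n$ vertices, this holds exactly when $y$ is valid.

ShockHash [8] tries seeds until $G_h$ is a pseudoforest, and then stores a valid $y$ in at least $n$ bits. MorphisHash [4] also derives from the seed an independent uniform matrix $H\in\mathbb F_2^{S\times b}$, and stores only a $b$-bit solution $x$ of $AHx=d$.

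Hermann's main theorem [4, Theorem 18] states that for $b=n-\frac19\ln n$ this system is solvable with $\mathbb P^*$-probability $\Omega(1)$. We prove the following.

**Theorem 1.** *For all integers $n\ge1$ and $0\le k\le n$, and $b=n-k$,*
$$\mathbb P^*[AHx=d\text{ has no solution}]\le 2^k\,n^{-1/8}.$$

For $k\le\lceil\frac19\ln n\rceil$ the right side is at most $2n^{(\ln 2)/9-1/8}\le 2n^{-1/21}$. So Hermann's theorem follows under either rounding of $b$, with probability $1-o(1)$ in place of $\Omega(1)$.

### Previous work

The difficulty is to show that a random pseudoforest has many components, although the event we condition on is exponentially rare. I know of two earlier routes.

**Hermann's proof** [4, Section 4] uses fourteen lemmas. It estimates the distribution of the number of vertices on cycles, using Cayley's forest formula and a comparison with random mappings that tracks loops and double edges. Stirling's formula then shows that this number is at least $\sqrt n$ with constant probability. The configuration model and Cantelli's inequality count the cycles on these vertices, and a rank estimate for $H$ finishes the proof.

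**Classical enumeration** gives finer information about $c$. Janson, Knuth, Łuczak and Pittel [5, (3.4) and (3.8)] give generating functions from which $\mathbb E^*[t^c]=\tau_n(t/2)/\tau_n(1/2)$, where $\tau_n$ is the $n$th tree polynomial. Knuth and Pittel [6] (see [5, (3.9)]) proved that for fixed $s>0$,
$$\tau_n(s)\sim\frac{\sqrt{2\pi}\;n^{n+(s-1)/2}}{2^{s/2}\,\Gamma(s/2)}.$$
Hence $\mathbb E^*[t^c]=\Theta(n^{(t-1)/4})$ for fixed $t>0$. This is quick to quote, but proving it requires the generating function of labelled trees and an asymptotic analysis of coefficients.

### What is new

The contribution is the proof in Section 2. Both earlier routes estimate counts of pseudoforests. We need only a *ratio* of two values of one polynomial, and we bound its logarithmic derivative by a one-line coupling. No trees or forests are counted, and the number of vertices on cycles never appears. The proof uses no asymptotic formula and no result on the rank of random matrices.

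The tools are standard. The factor $2^c$ between pseudoforests and their orientations appears in [3, 4, 8]. Passing from a bounded size-bias coupling to a differential inequality is the method of Ghosh and Goldstein [2], here in the form given by Arratia and Baxendale [1, Section 4]. The mean number of cycles of a random mapping goes back to Kruskal [7]. Section 2 proves everything it needs from these sources.

Section 3 deduces the other main conclusions of [4]. Section 4 adds two results that are not in [4]: the sharp threshold for $k$, and the bipartite case. The constant $\frac14$ for the number of components is already implicit in the classical formula above.

## 2. Proof of Theorem 1

### Step 1. Each component saves a bit

Fix a pseudoforest $G_h$ and a valid $y$. The rows of $A$ belonging to any one component sum to zero, so $\operatorname{rank}A\le n-c$.

If $AHx=d$ has no solution, then some combination of its equations reads $0=1$. That is, some row vector $u$ satisfies $uAH=0$ and $ud=1$. The vector $z=uA$ is nonzero, because $zy=ud=1$.

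The row space of $A$ has at most $2^{n-c}$ elements, and each nonzero $z$ satisfies $zH=0$ with probability $2^{-b}$. By the union bound,
$$\mathbb P_H[\text{no solution}]\le 2^{n-c-b}=2^{k-c}.\tag{1}$$
It remains to prove $\mathbb E^*[2^{-c}]\le n^{-1/8}$.

### Step 2. An oriented pseudoforest is a mapping

For a mapping $r:[n]\to[n]$, let $X(r)$ be its number of cycles, fixed points included. The equations
$$h_{y_j}(j)=\pi(j),\qquad h_{1-y_j}(j)=r(\pi(j))\qquad(j\in S)$$
give a one-to-one correspondence between

- pairs $(h,y)$ in which $y$ is valid for $h$, and
- triples $(y,\pi,r)$ consisting of any $y\in\mathbb F_2^S$, any bijection $\pi:S\to[n]$ and any mapping $r:[n]\to[n]$.

Under this correspondence the edges of $G_h$ are $\{v,r(v)\}$ for $v\in[n]$. So $G_h$ is a pseudoforest with one component for each cycle of $r$. Since a pseudoforest has $2^c$ valid vectors,
$$2^i\cdot\#\{h: G_h\text{ is a pseudoforest with }c=i\}=2^n\,n!\cdot\#\{r:X(r)=i\}.\tag{2}$$

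Now let $r$ be uniformly random, and put $X=X(r)$ and $Z(s)=\mathbb E[s^X]$. By (2), $\mathbb P^*[c=i]$ is proportional to $2^{-i}\,\mathbb P[X=i]$. Therefore
$$\mathbb E^*[t^c]=\frac{Z(t/2)}{Z(1/2)}.\tag{3}$$

### Step 3. Plant a cycle

Let $C$ be any directed cycle on distinct points of $[n]$. Obtain $r^C$ from $r$ by overwriting the values at these points so that $C$ becomes a cycle. The values of $r$ are independent, so $r^C$ is distributed as $r$ conditioned on containing $C$.

Every other cycle of $r^C$ is disjoint from $C$, so it was already a cycle of $r$. Thus
$$X(r^C)-1\le X(r).$$
Put $\lambda=\mathbb E X=\sum_C\mathbb P[r\text{ contains }C]$. For $0<s\le1$ we get
$$Z'(s)=\mathbb E\big[Xs^{X-1}\big]=\sum_C\mathbb P[r\text{ contains }C]\;\mathbb E\big[s^{X(r^C)-1}\big]\ \ge\ \lambda Z(s).\tag{4}$$

There are $n(n-1)\cdots(n-\ell+1)/\ell$ possible cycles of length $\ell$, and each is present with probability $n^{-\ell}$. Keep only the lengths up to $m=\lfloor\sqrt n\rfloor$, and use $\prod(1-a_i)\ge1-\sum a_i$ for $a_i\in[0,1]$:
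$$\lambda=\sum_{\ell=1}^n\frac1\ell\prod_{i=0}^{\ell-1}\Big(1-\frac in\Big)\ \ge\ \sum_{\ell=1}^m\Big(\frac1\ell-\frac{\ell-1}{2n}\Big)\ \ge\ 1+\ln\frac{m+1}2-\frac14\ \ge\ \frac12\ln n.\tag{5}$$

So $(\ln Z)'\ge\frac12\ln n$ on $(0,1]$. Integrating gives
$$\frac{Z(s_1)}{Z(s_2)}\le n^{-(s_2-s_1)/2}\qquad(0<s_1\le s_2\le1).\tag{6}$$
By (3) and (6), $\mathbb E^*[2^{-c}]=Z(1/4)/Z(1/2)\le n^{-1/8}$. Averaging (1) over $h$ proves Theorem 1. ∎

*Remark.* Step 1 also repairs two points in [4]. Lemma 16 there says that a random square matrix is nonsingular with probability tending to $1$, whereas over $\mathbb F_2$ the limit is $0.288\ldots$. Also, the proof of Theorem 18 there assumes that two affine subspaces of $\mathbb F_2^n$ meet whenever their dimensions sum to more than $n$, which can fail. Neither claim is needed here.

## 3. Components, space and time

The next two corollaries contain Theorem 13, Corollary 14 and Corollary 19 of [4].

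**Corollary 2.** *We have $\mathbb P^*[c\le\frac18\ln n]\le n^{-(1-\ln2)/8}$ and $\frac14\ln n\le\mathbb E^*[c]\le1+\ln n$.*

*Proof.* The first claim is Markov's inequality applied to $2^{-c}$.

By (2),
$$\mathbb E^*[c]=\frac{\mathbb E[X2^{-X}]}{\mathbb E[2^{-X}]}=\frac{Z'(1/2)}{2Z(1/2)}.$$
This is at least $\lambda/2\ge\frac14\ln n$ by (4) and (5). For the upper bound, take expectations in $(X-\lambda)(2^{-X}-2^{-\lambda})\le0$. This gives $\mathbb E[X2^{-X}]\le\lambda\,\mathbb E[2^{-X}]$, so $\mathbb E^*[c]\le\lambda\le\sum_{\ell\le n}1/\ell\le1+\ln n$. ∎

As in [4, 8], assume that different seeds give independent, fully random hash functions, and that the index of the successful seed is stored in a Golomb–Rice code. If each seed succeeds with probability $q$, this code writes the lowest $\lceil\log_2(1/q)\rceil$ bits of the index in binary and the remaining quotient in unary. Its expected length is $\log_2(1/q)+O(1)$.

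**Corollary 3.** *With $k=\lceil\frac19\ln n\rceil$, MorphisHash uses at least $k-O(1)$ fewer bits than ShockHash in expectation. Its expected construction time is $1+o(1)$ times that of ShockHash's seed search.*

*Proof.* Let $p$ be the probability that $G_h$ is a pseudoforest, and let $\rho$ be the $\mathbb P^*$-probability that $AHx=d$ is solvable. By Theorem 1, $\rho=1-o(1)$.

The two schemes accept a seed with probabilities $p$ and $p\rho$. So MorphisHash spends $\log_2(1/\rho)+O(1)=O(1)$ more bits on the seed, and at least $k$ fewer bits on the orientation.

MorphisHash runs $1/\rho$ independent rounds in expectation. Each round is a ShockHash seed search, of expected time $T\ge1/p$, followed by Gaussian elimination in time $O(n^3)$. A union bound over $y$ gives $p\le2^nn!/n^n=e^{-\Omega(n)}$. The expected total time is therefore $(T+O(n^3))/\rho=(1+o(1))T$. ∎

## 4. Two extensions

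Nothing above depends on this section.

### The sharp constant

**Theorem 4.** *Fix $\alpha>0$, and let $b=n-k$ with $k=\alpha\ln n+O(1)$. The $\mathbb P^*$-probability that $AHx=d$ is solvable is at least $1-n^{-\Omega(1)}$ if $\alpha<\frac14$, and at most $n^{-\Omega(1)}$ if $\alpha>\frac14$.*

Thus Corollary 3 holds with any constant below $\frac14$ in place of $\frac19$. With any constant above $\frac14$, the expected number of seeds tried grows by a factor $n^{\Omega(1)}$.

*Proof.* Put $f(t)=(t-1)/4-\alpha\ln t$. Then $f(1)=0$ and $f'(1)=\frac14-\alpha$.

*Case $\alpha<\frac14$.* Choose $t\in[\frac12,1)$ with $f(t)<0$. By (1), the failure probability given $h$ is at most $\min(1,2^{k-c})\le t^{c-k}$. By (3) and (6),
$$\mathbb E^*[t^{c-k}]\le t^{-k}n^{(t-1)/4}=O(n^{f(t)}).$$

*Case $\alpha>\frac14$.* Choose $t\in(1,2]$ with $f(t)<0$. By Step 2, a fixed $y$ is valid for exactly $n!\cdot\#\{r:X(r)=i\}$ of the pairs $h$ that give a pseudoforest with $i$ components. By (2), this is a $2^{i-n}$ fraction of them.

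Fix $H$ and take a union bound over the at most $2^{n-k}$ vectors $Hx$. The success probability given $c$ is then at most $\min(1,2^{c-k})\le t^{c-k}$. By (3), and by (6) with $s_2=1$,
$$\mathbb E^*[t^{c-k}]=t^{-k}\,\frac{Z(t/2)}{Z(1/2)}\le\frac{t^{-k}\,n^{(t-2)/4}}{Z(1/2)}.$$
This is $O(n^{f(t)})$ once we show $Z(1/2)\ge\frac14n^{-1/4}$.

Let $K$ be the number of points on cycles of $r$. Given the set of these points, $r$ acts on it as a uniform permutation, because replacing that permutation by any other leaves the set unchanged. Build the permutation by inserting its points one at a time. The $j$th point starts a new cycle with probability $1/j$, independently of the earlier choices. Hence
$$\mathbb E[2^{-X}\mid K]=\prod_{j=1}^K\Big(1-\frac1{2j}\Big)\ge\frac12\prod_{j=2}^K\sqrt{1-\frac1j}=\frac1{2\sqrt K}.$$
Counting cycles as in (5), now weighted by their lengths, gives
$$\mathbb EK=\sum_{\ell=1}^n\prod_{i=0}^{\ell-1}\Big(1-\frac in\Big)\le\sum_{\ell\ge1}e^{-(\ell-1)^2/(2n)}\le1+\sqrt{\pi n/2}\le4\sqrt n.$$
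By Jensen's inequality, $Z(1/2)\ge\frac12(\mathbb EK)^{-1/2}\ge\frac14n^{-1/4}$. ∎

### The bipartite model

The implementation in [4] uses a bipartite variant that is not analysed there. Here $n$ is even, $[n]$ is split into halves $L$ and $R$, and $h_0:S\to L$ and $h_1:S\to R$ are independent and uniform.

**Theorem 5.** *In the bipartite model with $b=n-k$,*
$$\mathbb P^*[AHx=d\text{ has no solution}]\le e^{1/4}\,2^k\,n^{-1/8}.$$

*Proof.* Step 1 is unchanged. In Step 2, $\pi$ now determines $y$, and $r$ ranges over the mappings with $r(L)\subseteq R$ and $r(R)\subseteq L$. The factor $2^nn!$ in (2) becomes $n!$, so (3) holds with $r$ uniform among these mappings.

The values of $r$ are still independent, so (4) holds with $C$ ranging over the cycles that alternate between $L$ and $R$. Counting those of length $2\ell$, with $m=\lfloor\sqrt n\rfloor\le n/2$, gives
$$\lambda=\sum_{\ell=1}^{n/2}\frac1\ell\prod_{i=0}^{\ell-1}\Big(1-\frac{2i}n\Big)^2\ge\sum_{\ell=1}^m\Big(\frac1\ell-\frac{2(\ell-1)}n\Big)\ge\frac12\ln n-1.$$
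Therefore $\mathbb E^*[2^{-c}]=Z(1/4)/Z(1/2)\le e^{-\lambda/4}\le e^{1/4}n^{-1/8}$. Now average (1). ∎

Theorem 5 concerns a single pair $(h_0,h_1)$. Bipartite ShockHash forms its pairs from a shared pool of functions, which makes the trials dependent. We make no claim about the running time of that search.
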